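\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{mainlem}[mainthm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Tw}{Tw}
\newcommand{\bs}{\backslash}
\newcommand{\ew}{\varepsilon}
\newcommand{\und}{\underline}
\newcommand{\lp}{{}^\perp}
\newcommand{\cA}{\mathcal A}\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
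\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}\newcommand{\fW}{\mathfrak W}

\title{Picture monoids and maximal green sequences in length categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in any abelian length category, maximal green sequences correspond bijectively to positive expressions for the Coxeter element of the picture group. The earlier versions of this theorem, due to Igusa--Todorov and to B{\o}rve, concern hereditary algebras and algebras over an algebraically closed field.

For a finite ``closed'' set of bricks, such as an admissible set of real Schur roots or the set of all bricks of a $\tau$-tilting finite algebra, we determine the positive expressions for every element of the group: the picture monoid embeds in the picture group. We also prove that the picture space of every $\tau$-tilting finite algebra is a $K(\pi,1)$.
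\end{abstract}

\maketitle
\tableofcontents

Picture groups were attached to Dynkin quivers by Kiyoshi Igusa, Gordana Todorov and Jerzy Weyman \cite{ITW}. The generators label the walls of the semi-invariant picture. A maximal green sequence, in the sense of Bernhard Keller \cite{Ke}, is a path through this picture, so it spells a word without inverses. Igusa and Todorov \cite{IT} proved that the words obtained in this way are exactly the positive expressions for the Coxeter element. Their theorem holds for any ``admissible'' set of real Schur roots of a hereditary algebra, and they suggested that it should have an analogue for all finite dimensional algebras.

Eric Hanson and Igusa \cite{HI} defined the picture group of a $\tau$-tilting finite algebra. They showed that it is the fundamental group of the ``picture space'', the classifying space of the $\tau$-cluster morphism category. This space is a $K(\pi,1)$ for hereditary algebras of finite type \cite{IT2} and for Nakayama algebras \cite{HI}, and they left the general case open. The usual approach is to show that the space is locally CAT(0). This needs a faithful functor from the category to a group, together with a pairwise compatibility condition. That condition fails for some gentle algebras \cite{HI2} and for the preprojective algebras of Dynkin type and rank at least four \cite{BaH}.

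Recent progress has come from Hall algebras. Faithful functors were constructed by Hanson over finite fields \cite[Appendix A]{BHK} and by Erlend B{\o}rve over algebraically closed fields \cite{Bo}; base change gives all perfect fields \cite{BHK}. Related results were found independently by Hipolito Treffinger \cite[\S6]{Tr}, who approximates a module category by its modules of bounded length. The result closest to ours is B{\o}rve's extension of the Igusa--Todorov bijection to all finite dimensional algebras over an algebraically closed field \cite{Bo}. His paper also records that the $K(\pi,1)$ question is open.

This paper has two goals. The first is to prove the bijection in every abelian length category (Theorem \ref{A}). There is no ground field in this setting, and we use no Hall algebra. The second is to pass from the Coxeter element to all elements of the group (Theorem \ref{B}). Both rest on one observation: the extra letters in a relation of the picture group are longer bricks than the two which produce them. This allows an induction showing that three elements of the picture monoid have a common multiple as soon as any two of them do. That is the ``3-Ore condition'' of Patrick Dehornoy \cite{De}. His normal form theorem then applies, and it also answers the $K(\pi,1)$ question for $\tau$-tilting finite algebras (Corollary \ref{C}).

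Section \ref{sec1} gives the definitions and statements, and reduces Theorem \ref{A} to two lemmas, \ref{D} and \ref{E}. Section \ref{sec2} is about monoids and proves Lemma \ref{D}. Section \ref{sec3} proves Lemma \ref{E} and Theorem \ref{B}. Section \ref{sec4} treats picture spaces. The Appendix contains the background on torsion classes and the comparison with admissible sets.

\section{Introduction}\label{sec1}

\subsection{Basic definitions}

Throughout, $\cA$ is an essentially small abelian category whose objects have finite length. Subcategories are full and closed under isomorphism, and we identify them with sets of isomorphism classes. We write $\cX*\cY$ for the class of objects having a subobject in $\cX$ with quotient in $\cY$, and $\Filt\cX$ for the class of objects having a finite filtration with factors in $\cX$. The symbols $\cX^\perp$ and $\lp\cX$ refer to the vanishing of $\Hom$.

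A \und{brick} is an object whose endomorphism ring is a division ring. A \und{semibrick} is a set $\sigma$ of pairwise $\Hom$-orthogonal bricks. Then $\Filt\sigma$ is a wide subcategory whose simple objects are the members of $\sigma$, and all wide subcategories arise in this way \cite{Ri}.

\begin{defn}
A \und{factorization} of a subcategory $\cH$ is a sequence $(\cH_1,\dots,\cH_k)$ of subcategories, each containing $0$, such that
\[
\cH=\cH_1*\cdots*\cH_k\quad\text{and}\quad \Hom(\cH_i,\cH_j)=0\ \text{ for } i<j.
\]
The empty sequence is a factorization of $0$. A \und{heart} is a subcategory $\cT\cap\cU^\perp$, where $\cU\subseteq\cT$ are torsion classes in $\cA$.
\end{defn}

Factorizations of $\cT\cap\cU^\perp$ correspond to finite chains of torsion classes from $\cU$ to $\cT$, and their factors are hearts (Lemma \ref{chains}). A step in the chain is a covering relation exactly when its factor is $\Filt B$ for a brick $B$ (Lemma \ref{insert}). A \und{maximal green sequence} is a finite chain of covering relations from $0$ to $\cA$. Equivalently, it is a sequence of bricks $B_1,\dots,B_k$ such that $(\Filt B_1,\dots,\Filt B_k)$ is a factorization of $\cA$.

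\begin{defn}
The \und{picture group} $G(\cA)$ has a generator $[\cH]$ for each heart, and a relation $[\cH]=[\cH_1][\cH_2]$ for each factorization $(\cH_1,\cH_2)$ of a heart $\cH$. Put $x(B)=[\Filt B]$ for each brick $B$. The \und{Coxeter element} is $c=[\cA]$. A \und{positive expression} for $g$ is a word in the $x(B)$, without inverses, whose product is $g$.
\end{defn}

This is modelled on the interval-heart group of \cite[Appendix A]{BHK}. Next we generalize admissible sets.

\begin{defn}
A finite set $\cS$ of bricks is \und{closed} if, whenever $E\in\cS$ lies in $\Filt\sigma$ for a semibrick $\sigma$, the composition factors of $E$ in $\Filt\sigma$ belong to $\cS$. A heart is \und{$\cS$-null} if it contains no member of $\cS$.

Take a factorization of a heart $\cH$ in which every factor is either $\cS$-null or equal to $\Filt B$ with $B\in\cS$. The list of these bricks $B$, in order, is an \und{$\cS$-green sequence} for $\cH$. It is \und{maximal} if $\cH=\cA$.
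\end{defn}

Closedness is the condition used in \cite{DIRRT} to describe the forcing order on bricks. Every heart has an $\cS$-green sequence, by Lemma \ref{insert} and induction on the number of members of $\cS$ that it contains. For disjoint sets $s,t$ whose union is a semibrick, put
\[
\cP(s,t)=\Filt(s\cup t)\cap s^\perp\cap\lp t.
\]
This is a heart by Lemma \ref{polygon}.

\begin{defn}\label{monoid}
Let $\cS$ be closed. For each ordered pair of $\Hom$-orthogonal bricks $B,C\in\cS$, choose an $\cS$-green sequence for $\cP(B,C)$, and let $p(B,C)$ be the corresponding word in symbols $x(E)$, $E\in\cS$. The \und{picture monoid} $M(\cS)$ and the \und{picture group} $G(\cS)$ are generated by these symbols, subject to the relations
\begin{equation}\label{rel}
x(B)\,p(B,C)\,x(C)=x(C)\,p(C,B)\,x(B).
\end{equation}
\end{defn}

We will see that the choices do not matter. The term ``picture monoid'' is taken from \cite{Ig}.

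\begin{eg}
(a) For the quiver $1\leftarrow2$, with $\cS$ the set of all three bricks, the only relation is $x(S_1)x(S_2)=x(S_2)x(P_2)x(S_1)$.

(b) An admissible set is closed, and $G(\cS)$ is then the group of \cite{IT}. See Subsection \ref{admissible}.

(c) A $\tau$-tilting finite algebra has finitely many bricks \cite{DIJ}. The set $\cS$ of all of them is closed, the only $\cS$-null heart is $0$, and $G(\cS)$ is the picture group of \cite{HI}.
\end{eg}

\subsection{Statement of the main results}

\begin{mainthm}\label{A}
Let $\cA$ be any abelian length category, and let $\cH,\cH_1,\dots,\cH_k$ be hearts. Then $[\cH]=[\cH_1]\cdots[\cH_k]$ in $G(\cA)$ if and only if $(\cH_1,\dots,\cH_k)$ is a factorization of $\cH$. In particular, distinct hearts give distinct elements of $G(\cA)$, and reading off the bricks gives a bijection
\[
\{\text{maximal green sequences in }\cA\}\xrightarrow{\ \cong\ }\{\text{positive expressions for $c$ in }G(\cA)\}.
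\]
\end{mainthm}

\begin{mainthm}\label{B}
Let $\cS$ be a finite closed set of bricks in $\cA$.
\begin{enumerate}
\item The map $M(\cS)\to G(\cS)$ is injective. Thus any two positive expressions for the same element are connected, through positive expressions, by the relations \eqref{rel}.
\item For each heart $\cH$, the $\cS$-green sequences for $\cH$ are exactly the positive expressions for one element of $G(\cS)$. For $\cH=\cA$ we call this element $c_\cS$.
\item The classifying space of $M(\cS)$ is a $K(G(\cS),1)$, and $G(\cS)$ has solvable word problem.
\end{enumerate}
\end{mainthm}

\begin{maincor}\label{C}
Let $\Lambda$ be a finite dimensional algebra over any field.
\begin{enumerate}
\item The $\tau$-cluster morphism category of $\Lambda$ has a faithful functor to $G(\md\Lambda)$.
\item If $\Lambda$ is $\tau$-tilting finite, its picture space is a $K(\pi,1)$ for its picture group.
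\end{enumerate}
\end{maincor}

\begin{rem}
B{\o}rve's picture group is a subgroup of the fundamental group of the picture space. The functor in (1) maps it to $G(\md\Lambda)$ and sends the loop of a brick $B$ to $x(B)$, up to orientation conventions. So Theorem \ref{A} shows, over every field, that positive expressions for the Coxeter element of his group are also maximal green sequences.

Two questions are not settled here. We do not know whether the monoid with the same presentation as $G(\cA)$ embeds in $G(\cA)$ when there are infinitely many bricks. We also do not know whether Corollary \ref{C}(2) holds for $\tau$-tilting infinite algebras.
\end{rem}

\subsection{Outline of proof of Theorem \ref{A}}\label{outline}

We approximate $G(\cA)$ by finitely presented groups. A ``polygon system'' (Definition \ref{system}) is a finite presentation by relations $s\cdots t=t\cdots s$ in which the omitted letters are heavier than $s$ and $t$, subject to a cube condition.

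\begin{mainlem}\label{D}
Let $M$ be the monoid and $G$ the group presented by a polygon system. Then $M\to G$ is injective, the classifying space $BM$ is a $K(G,1)$, and $G$ has solvable word problem.
\end{mainlem}

Fix $\ell\ge1$. Call an object \und{short} if its length is at most $\ell$. Two subcategories \und{agree} if they have the same short objects. A sequence $(\cH_1,\dots,\cH_k)$ of subcategories containing $0$ is an \und{$\ell$-factorization} of $\cH$ if $\cH$ agrees with $\cH_1*\cdots*\cH_k$ and $\Hom(X,Y)=0$ for all short $X\in\cH_i$, $Y\in\cH_j$ with $i<j$.

We will often use the following \und{substitution rule}. Suppose that $(\cK_1,\dots,\cK_m)$ is an $\ell$-factorization of $\cH_i$. Then $(\cH_1,\dots,\cH_k)$ is an $\ell$-factorization of $\cH$ if and only if the sequence obtained on replacing $\cH_i$ by $\cK_1,\dots,\cK_m$ is one. Indeed, the short objects of each $\cK_j$ lie in $\cH_i$, and every short object of $\cH_i$ is filtered by short objects of the $\cK_j$. The same rule holds for factorizations.

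If $s_1,\dots,s_k$ are semibricks, we call $s_1\cdots s_k$ a \und{word for $\cH$} when $(\Filt s_1,\dots,\Filt s_k)$ is an $\ell$-factorization of $\cH$.

\begin{mainlem}\label{E}
Given $\ell\ge1$ and finitely many hearts, there is a polygon system whose letters are semibricks and which has the following property. For each of the given hearts $\cH$, the words for $\cH$ in these letters are exactly the words representing one element of the monoid.
\end{mainlem}

\begin{proof}[Proof of Theorem \ref{A}, assuming Lemmas \ref{D} and \ref{E}]
A factorization gives the stated equation by repeated use of the defining relations. Conversely, suppose that $[\cH]=[\cH_1]\cdots[\cH_k]$. This equation follows from finitely many defining relations. Fix $\ell$ and apply Lemma \ref{E} to all hearts occurring in these relations or in the equation.

Send each of these hearts to the element of $M$ represented by its words. By substitution, the finitely many relations hold in $M$, and hence in $G$. So if $w,w_1,\dots,w_k$ are words for $\cH,\cH_1,\dots,\cH_k$, then $w=w_1\cdots w_k$ in $G$. By Lemma \ref{D} the same is true in $M$. By Lemma \ref{E}, $w_1\cdots w_k$ is therefore a word for $\cH$. By substitution, $(\cH_1,\dots,\cH_k)$ is an $\ell$-factorization of $\cH$. Since $\ell$ is arbitrary, it is a factorization.

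The last two assertions are the case $k=1$ and the case $\cH=\cA$, $\cH_i=\Filt B_i$.
\end{proof}

\section{Polygon systems}\label{sec2}

In this section we prove Lemma \ref{D}. Word reversing and the cube condition are standard tools of Garside theory \cite[Section II.4]{DDGKM}. They are usually applied with a length function on the monoid, which we do not have in advance. We use instead an induction on weights, similar to the order by order construction of a scattering diagram.

\subsection{Reversing}

Suppose we are given a finite set of letters, a positive integer \und{weight} $|s|$ for each letter, and a symmetric irreflexive relation $s\sim t$ called \und{adjacency}. For each ordered pair $s\sim t$, suppose we are given a word $p_{st}$ satisfying the following.
\begin{enumerate}
\item[(P1)] Every letter of $p_{st}$ is heavier than both $s$ and $t$, and is adjacent to neither.
\end{enumerate}
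Let $M$ and $G$ be the monoid and the group with relations $s\,p_{st}\,t=t\,p_{ts}\,s$. Words are positive unless called signed, and $u\equiv v$ means equality in $M$. Only the empty word $\ew$ is congruent to $\ew$, so $M$ has no nontrivial units.

A \und{reversing step} changes a subword of a signed word in one of two ways:
\[
s^{-1}s\longmapsto\ew,\qquad\qquad s^{-1}t\longmapsto p_{st}\,t\,s^{-1}p_{ts}^{-1}\quad(s\sim t).
\]
In the second case we say that $s^{-1}$ and $t$ \und{pass} each other, and that the other letters are \und{created}.

\begin{lem}\label{terminates}
There is no infinite sequence of reversing steps.
\end{lem}

\begin{proof}
Let $i_d$ count the pairs consisting of a negative letter and a positive letter somewhere to its right, the larger of the two weights being $d$. Consider a step at $s^{-1}t$, where possibly $s=t$, and let $d=\max(|s|,|t|)$. The created letters have weight greater than $d$. So $i_d$ decreases and $i_e$ is unchanged for $e<d$. Thus $(i_1,i_2,\dots)$ decreases lexicographically. Since there are finitely many weights, this is a well-ordering.
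\end{proof}

Two subwords of the form $s^{-1}t$ cannot overlap, so the final word does not depend on the order of the steps. If $u^{-1}v$ ends as $v'u'^{-1}$ with $u',v'$ positive, we put $u\bs v=v'$ and $v\bs u=u'$. Otherwise both are undefined; this happens when a subword $s^{-1}t$ appears with $s,t$ distinct and not adjacent. For example, $u\bs u=\ew$, and $s\bs t=p_{st}t$ for $s\sim t$.

Each step fills one cell of a planar diagram with a relation, so $u(u\bs v)\equiv v(v\bs u)$. Reversing $u^{-1}v$ first inside $(uu')^{-1}v$ gives
\begin{equation}\label{rules}
(uu')\bs v=u'\bs(u\bs v),\qquad v\bs(uu')=(v\bs u)\big((u\bs v)\bs u'\big),
\end{equation}
where each side is defined exactly when the other is.

\begin{defn}\label{system}
The \und{cube condition} is the following.
\begin{enumerate}
\item[(P2)] If $r,s,t$ are pairwise adjacent, then $(r\bs s)\bs(r\bs t)$ and $(s\bs r)\bs(s\bs t)$ are defined and congruent.
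\end{enumerate}
The \und{mirror image} of the presentation is obtained by reading all relations backwards. We have a \und{polygon system} if (P1) and (P2) hold for the presentation and for its mirror image.
\end{defn}

From now on we fix a polygon system. Write $u\mid w$ when $w\bs u=\ew$. In that case $w\equiv u(u\bs w)$. By \eqref{rules}, $uu'\mid w$ if and only if $u\mid w$ and $u'\mid u\bs w$.

Let $\nu_d(w)$ be the number of letters of weight $d$ in $w$. Order the vectors $\nu(w)=(\nu_1(w),\nu_2(w),\dots)$ lexicographically. This is again a well-ordering.

\begin{lem}\label{weights}
Let $s$ be a letter with $s\bs w$ defined. Then $\nu_d(s\bs w)=\nu_d(w)$ for $d<|s|$, and $\nu_{|s|}(s\bs w)\le\nu_{|s|}(w)$, with strict inequality if $s\mid w$. Consequently, $\nu(u\bs w)<\nu(w)$ whenever $u\neq\ew$ and $u\mid w$.
\end{lem}

\begin{proof}
While $s^{-1}w$ is being reversed, every negative letter has weight at least $|s|$, and every created letter is heavier than $s$. So a positive letter of weight at most $|s|$ is never created, and it can only cancel against the original $s^{-1}$. If $s\mid w$, this cancellation takes place. The last statement follows by applying this to the letters of $u$ in turn.
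\end{proof}

\begin{lem}\label{triangle}
Suppose that $r\sim s$, $r\sim t$, $s\ne t$, and $(r\bs s)\bs(r\bs t)$ is defined. Then $s\sim t$.
\end{lem}

\begin{proof}
We reverse $s^{-1}p_{rs}^{-1}p_{rt}\,t$. By (P1), at every stage the negative letters have weight at least $|s|$ and the positive letters have weight at least $|t|$. So all created letters are heavier than both $s$ and $t$. Moreover $s$ and $t$ do not occur in $p_{rs}$ or $p_{rt}$, since they are adjacent to $r$. Hence the original $s^{-1}$ and $t$ are never cancelled. In the final word $t$ is to the left of $s^{-1}$, so they have passed each other.
\end{proof}

\begin{lem}\label{sides}
Let $y=s(s\bs t)$ and $y'=t(t\bs s)$ be the two sides of a relation, and let $a$ be a letter. If $a\bs y$ is defined, then so is $a\bs y'$, and we have $a\bs y\equiv a\bs y'$ and $y\bs a\equiv y'\bs a$.
\end{lem}

\begin{proof}
For $a=s$ we get $a\bs y=a\bs y'=s\bs t$ and $y\bs a=y'\bs a=\ew$. The case $a=t$ is symmetric. Otherwise $a\sim s$ and $(s\bs a)\bs(s\bs t)$ is defined, so $a\sim t$ by Lemma \ref{triangle}. Now (P2) gives
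\[
y\bs a=(s\bs t)\bs(s\bs a)\equiv(t\bs s)\bs(t\bs a)=y'\bs a
\]
and
\begin{align*}
a\bs y&=(a\bs s)\big((s\bs a)\bs(s\bs t)\big)\equiv(a\bs s)\big((a\bs s)\bs(a\bs t)\big)\\
&\equiv(a\bs t)\big((a\bs t)\bs(a\bs s)\big)\equiv(a\bs t)\big((t\bs a)\bs(t\bs s)\big)=a\bs y'.\qedhere
\end{align*}
\end{proof}

\subsection{Cancellation and common multiples}

\begin{prop}\label{complete}
If $u\mid w$ and $u\equiv u'$, then $u'\mid w$ and $u\bs w\equiv u'\bs w$.
\end{prop}

\begin{proof}
We use induction on $\nu(w)$. It suffices to treat $u=u_1yu_2$ and $u'=u_1y'u_2$, where $y=y'$ is a defining relation. If $u_1\neq\ew$, then $\nu(u_1\bs w)<\nu(w)$, and the result follows from the inductive hypothesis applied to $yu_2\mid u_1\bs w$.

Suppose that $u_1=\ew$. Since $y\mid w$, the word $w$ is not empty, say $w=aw_1$. By \eqref{rules}, $a\bs y$ is defined and $a\bs y\mid w_1$. Lemma \ref{sides} and the inductive hypothesis for $w_1$ give $a\bs y'\mid w_1$, that is $y'\mid w$. They also give
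\[
y\bs w=(y\bs a)\big((a\bs y)\bs w_1\big)\equiv(y'\bs a)\big((a\bs y')\bs w_1\big)=y'\bs w.
\]
Put $w'=y'\bs w$ and $z=u\bs w$. Then $w'\equiv y\bs w\equiv u_2z$, and $\nu(w')<\nu(w)$ by Lemma \ref{weights}. Apply the inductive hypothesis to $w'\mid w'$. We get $u_2z\mid w'$ and $(u_2z)\bs w'=\ew$. Hence $u_2\mid w'$ and $u_2\bs w'\equiv z$. This says that $u'\mid w$ and $u'\bs w\equiv u\bs w$.
\end{proof}

For $m\in M$, let $\lambda(m)$ be the least value of $\nu(w)$ over the words $w$ representing $m$.

\begin{cor}\label{gcd}
\begin{enumerate}
\item $M$ is cancellative.
\item Words $u,v$ have a common right multiple if and only if $u\bs v$ is defined, and then $u(u\bs v)$ is their right lcm.
\item $\lambda(m)<\lambda(amb)$ for $a,m,b\in M$, unless $a=b=1$.
\item Any two elements of $M$ have a left gcd and a right gcd.
\end{enumerate}
\end{cor}

\begin{proof}
Proposition \ref{complete}, applied to $w\mid w$, shows that
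\begin{equation}\label{divide}
uz\equiv w\quad\Longrightarrow\quad u\mid w\ \text{ and }\ u\bs w\equiv z.
\end{equation}
This gives left cancellation. If $uz\equiv vz'$, then $u\mid vz'$, so $v\bs u$ is defined and $v\bs u\mid z'$. This gives (2). By \eqref{divide} and Lemma \ref{weights}, $\lambda(m)<\lambda(am)$ for $a\neq1$. The mirror images of these arguments complete (1) and (3).

For (4), choose a common left divisor $d$ of $m,m'$ for which $\lambda(d^{-1}m)$ is least. If $e$ is another one, then the right lcm of $d$ and $e$ is also a common left divisor. By (3) it equals $d$. So $d$ is a left gcd. Right gcds are symmetric.
\end{proof}

\begin{prop}[3-Ore condition]\label{ore}
If three elements of $M$ pairwise have common right multiples, then all three have a common right multiple. The same holds for left multiples.
\end{prop}

\begin{proof}
Represent the elements by words $u,v,w$ and use induction on $\nu(u)+\nu(v)+\nu(w)$. There is nothing to prove if a word is empty or two words are equal. If they are three distinct letters, then they are pairwise adjacent by Corollary \ref{gcd}(2), and (P2) gives a common multiple.

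Otherwise we may assume that $u=su'$ with $s$ a letter and $u'\ne\ew$. By induction, $s,v,w$ have a common right multiple. Cancelling $s$, we see that $s\bs v$ and $s\bs w$ have one. In the same way $u'$ has a common right multiple with $s\bs v$, and one with $s\bs w$. By Lemma \ref{weights},
\[
\nu(u')+\nu(s\bs v)+\nu(s\bs w)<\nu(u)+\nu(v)+\nu(w),
\]
since the two sides are equal in weights below $|s|$ and the left side is smaller in weight $|s|$. By induction, $u',s\bs v,s\bs w$ have a common right multiple $m$. Then $sm$ is a right multiple of $u$, $v$ and $w$. The mirror image gives the statement for left multiples.
\end{proof}

\subsection{Proof of Lemma \ref{D}}

The \und{value} of a sequence $(a_1,\dots,a_n)$ in $M$ is $a_1a_2^{-1}a_3\cdots a_n^{\pm1}\in G$. The sequence is \und{reduced} if the following holds for each $1\le i<n$.
\begin{itemize}
\item For $i=1$: $a_1$ and $a_2$ have no common right divisor $e\neq1$.
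\item For $i$ even: no left divisor $e\ne1$ of $a_{i+1}$ has a common right multiple with $a_i$.
\item For $i\ge3$ odd: no right divisor $e\ne1$ of $a_{i+1}$ has a common left multiple with $a_i$.
\end{itemize}

\begin{thm}[Dehornoy {\cite[Theorem A(i)]{De}}]\label{dehornoy}
Let $M$ be a cancellative monoid without nontrivial units, in which any two elements have left and right gcds, and proper left and right divisibility are well-founded. Suppose that the 3-Ore condition holds on both sides. Then $M$ embeds in its enveloping group $G$. Each element of $G$ is the value of a reduced sequence, which is unique up to final entries equal to $1$.
\end{thm}

Corollary \ref{gcd} and Proposition \ref{ore} verify the hypotheses. So $M\to G$ is injective.

We recall from \cite{De} how a sequence is reduced. Suppose that the condition fails at an even index $i$. Write $a_{i+1}=eb_{i+1}$ and $a_ie'=eb_i$, and replace $(a_{i-1},a_i,a_{i+1})$ by $(a_{i-1}e',b_i,b_{i+1})$. For odd $i\ge3$ use the mirror image of this move, and for $i=1$ cancel $e$. The value is unchanged. The process stops, because $(\lambda(a_n),\dots,\lambda(a_1))$ decreases lexicographically. We can always take $e$ to be a letter, and reversing decides divisibility and finds common multiples. So the reduced sequence is computable, which solves the word problem.

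It remains to prove asphericity. Partially order $G$ by $g\le h$ when $g^{-1}h\in M$. Then $G$ acts freely on the nerve of this poset, and the quotient is the nerve of $M$. So it suffices to show that the poset is contractible.

Let $X_n\subseteq G$ be the set of values of sequences of length $n$. These sets increase and exhaust $G$. For $n\ge1$ and $g\in X_{n+1}$, let $(b_1,\dots,b_{n+1})$ be the reduced sequence of length $n+1$ with value $g$. Let $\rho(g)\in X_n$ be the value of $(b_1,\dots,b_n)$.

Suppose that $n$ is even, so that $\rho(g)=gb_{n+1}^{-1}\le g$. Take any $h\in X_n$ with $h\le g$. Append $a_{n+1}=h^{-1}g$ to a sequence of length $n$ with value $h$, and reduce. The last entry changes only by losing left divisors, so $a_{n+1}=eb_{n+1}$ for some $e\in M$. Hence $\rho(g)=he\ge h$. Thus $\rho(g)$ is the largest element of $X_n$ below $g$. For $n$ odd, the same argument shows that $\rho(g)$ is the least element of $X_n$ above $g$.

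In both cases $\rho$ is an order preserving retraction comparable with the identity. So $X_n\subseteq X_{n+1}$ is a homotopy equivalence. Since $X_1=M$ has a least element, every $X_n$ is contractible, and so is their union. This proves Lemma \ref{D}.\qed

\section{Words for hearts}\label{sec3}

We now construct polygon systems from $\cA$. There may be infinitely many short bricks, so we group them into finitely many classes. The integer $\ell$ is fixed.

\subsection{Finite partitions}

Given a partition of the set of isomorphism classes of nonzero short objects, call a subcategory \und{measurable} if its nonzero short objects form a union of parts. Intersections, unions and differences of measurable subcategories are measurable.

\begin{lem}\label{partition}
Given finitely many subcategories, there is a finite partition such that the objects in each part have the same length, the given subcategories are measurable, and $\cX*\cY$ is measurable whenever $\cX$ and $\cY$ are.
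\end{lem}

\begin{proof}
We define the parts of length $d$ by induction on $d\le\ell$. Consider the given subcategories together with the subcategories $\alpha*\beta$, where $\alpha,\beta$ are parts of length less than $d$. This is a finite list. Put two objects of length $d$ in the same part if they belong to the same members of the list.

Let $\cX,\cY$ be measurable. The nonzero short objects of $\cX*\cY$ are those of the classes $\alpha*\beta$ for parts $\alpha\subseteq\cX$ and $\beta\subseteq\cY$, together with those of $\cX$ if $0\in\cY$ and those of $\cY$ if $0\in\cX$. They form a union of parts.
\end{proof}

Fix such a partition. The \und{letters} are the parts which are semibricks. The weight of a letter is the length of its members. Distinct letters are adjacent if their union is a semibrick. Note that $\Filt\cX$ is measurable if $\cX$ is, so every subcategory having a word in these letters is measurable. Let $n(\cH)$ be the number of parts contained in $\cH$.

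\begin{lem}\label{exist}
Every measurable heart $\cH$ has a word.
\end{lem}

\begin{proof}
We use induction on $n(\cH)$. If it is zero, take the empty word. Otherwise let $s\subseteq\cH$ be a part of least length. Since $\cH$ is closed under images, every nonzero map from a member of $s$ to an object of $\cH$ is injective. In particular $s$ is a semibrick, hence a letter.

Lemma \ref{insert} gives a factorization $(\cH_1,\Filt s,\cH_2)$ of $\cH$ with $\cH_2=\cH\cap s^\perp$. Put $\cK=\cH_1*\Filt s$. Then
\[
\cH_2=\cH-(s*\cA),\qquad \cK=\cH-\big(\cA*(\cH_2-0)\big),\qquad \cH_1=\cK-(\cA*s),
\]
where $-$ denotes set difference. The first formula follows from the injectivity just noted. The other two hold because an object lies in the first term of a two-term factorization exactly when it has no nonzero quotient in the second. So $\cH_1$ and $\cH_2$ are measurable, and neither contains $s$. By induction they have words $w_1,w_2$, and $w_1sw_2$ is a word for $\cH$.
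\end{proof}

Let $s\sim t$. By Lemma \ref{polygon}, $\cP(s,t)$ is the heart obtained from $\Filt(s\cup t)$ by removing $s*\cA$ and $\cA*t$. So it is measurable. Choose a word $p_{st}$ for it. By the same lemma, both sides of
\[
s\,p_{st}\,t=t\,p_{ts}\,s
\]
are words for $\Filt(s\cup t)$. Every member of a letter of $p_{st}$ has a subobject in $t$ and a quotient in $s$, and its length is at least $|s|+|t|$. So (P1) holds.

\subsection{Proof of Lemma \ref{E}}

Suppose that $su$ is a word for a heart $\cH$, with $s$ a letter. The product of the factors given by $u$ agrees with $\cH\cap s^\perp$. So $u$ is a word for $\cH\cap s^\perp$, and $(\Filt s,\cH\cap s^\perp)$ is an $\ell$-factorization of $\cH$. Here $\cH\cap s^\perp$ is a heart by Lemma \ref{insert}, it is measurable, and $n(\cH\cap s^\perp)<n(\cH)$.

\begin{lem}\label{initial}
Suppose that distinct letters $s$ and $t$ both begin words for a heart $\cH$. Then $s\sim t$, the heart $\cH'=\cH\cap(s\cup t)^\perp$ is measurable, and $(\Filt(s\cup t),\cH')$ is an $\ell$-factorization of $\cH$.
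\end{lem}

\begin{proof}
Every short $X\in\cH$ has a subobject $X_s\in\Filt s$ with $X/X_s\in\cH\cap s^\perp$. A map from $B\in s$ to $X$ lands in $X_s$. It is zero or injective, since $B$ is simple in $\Filt s$. The same statements hold for $t$.

Let $C\in t$. The map $C\to C/C_s$ is zero or injective, so $C_s=C$ or $C_s=0$. If $C_s=C$, then $C$ maps onto a member of $s$, and this map must also be injective. This is impossible because $s$ and $t$ are disjoint. So $C\in s^\perp$. By symmetry, $s\cup t$ is a semibrick.

The heart $\cH'$ is the intersection of $\cH\cap s^\perp$ and $\cH\cap t^\perp$, so it is measurable. If a short $X\in\cH$ is not in $\cH'$, then $X_s$ or $X_t$ is nonzero, and the quotient by it is a shorter object of $\cH$. By induction, $X\in\Filt(s\cup t)*\cH'$. The other inclusion holds since $\cH$ is closed under extensions.
\end{proof}

\begin{prop}\label{oneclass}
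The words for a measurable heart $\cH$ form exactly one congruence class.
\end{prop}

\begin{proof}
Such words exist by Lemma \ref{exist}. By substitution, applying a relation to a word for $\cH$ gives another one. We show that any two are congruent by induction on $n(\cH)$. If $n(\cH)=0$, only the empty word occurs.

Otherwise let $su$ and $tv$ be words for $\cH$. If $s=t$, apply induction to $\cH\cap s^\perp$. If $s\ne t$, let $z$ be a word for the heart $\cH'$ of Lemma \ref{initial}. Then $s(s\bs t)z$ and $t(t\bs s)z$ are words for $\cH$. By the case just treated,
\[
su\equiv s(s\bs t)z\equiv t(t\bs s)z\equiv tv.\qedhere
\]
\end{proof}

\begin{prop}\label{cube}
This presentation is a polygon system.
\end{prop}

\begin{proof}
Consider the directed graph whose vertices are the measurable hearts, up to agreement. It has an edge labelled $a$ from $\cK$ to $\cK\cap a^\perp$ whenever the letter $a$ begins a word for $\cK$. The words for $\cK$ are the labels of the paths from $\cK$ to $0$.

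If edges with distinct labels $a,b$ start at $\cK$, then $a\sim b$ by Lemma \ref{initial}, and both $a(a\bs b)$ and $b(b\bs a)$ label paths from $\cK$ to $\cK\cap(a\cup b)^\perp$. Now take a signed word which can be read along a walk, negative letters being traversed backwards. It follows that every subword $a^{-1}b$ admits a reversing step, and that the result can be read along a walk with the same endpoints.

Let $r,s,t$ be pairwise adjacent and put $\cW=\Filt(r\cup s\cup t)$. The pair $(\Filt r,\cW\cap r^\perp)$ is a factorization of $\cW$, and $\cW\cap r^\perp=\cW-(r*\cA)$ is measurable. So $r$ begins a word for $\cW$, and so do $s$ and $t$. Therefore $(r\bs s)^{-1}(r\bs t)$ can be read along a walk from $\cW\cap(r\cup s)^\perp$ to $\cW\cap(r\cup t)^\perp$.

By the previous paragraphs and Lemma \ref{terminates}, reversing this word succeeds. It produces paths from these two vertices to a common vertex $\cK$. The short objects of $\cK$ lie in both hearts, hence in $\cW\cap(r\cup s\cup t)^\perp=0$. So $(r\bs s)\bs(r\bs t)$ is a word for $\cW\cap(r\cup s)^\perp$. Exchanging $r$ and $s$, we see that $(s\bs r)\bs(s\bs t)$ is a word for the same heart. Proposition \ref{oneclass} gives (P2).

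The mirror image is the presentation obtained from the same partition in $\cA^{op}$. So it also satisfies (P1) and (P2).
\end{proof}

Lemma \ref{E} follows from Lemma \ref{partition} and Propositions \ref{oneclass} and \ref{cube}. This completes the proof of Theorem \ref{A}.\qed

\subsection{Proof of Theorem \ref{B}}

Choose $\ell$ so that all members of $\cS$ are short. Take a partition as in Lemma \ref{partition} for which each $\{B\}$ with $B\in\cS$ is measurable, as are the $\cS$-null hearts used in choosing the words $p(B,C)$. We can require any further finite set of hearts to be measurable as well. The members of $\cS$ are now letters. Let $\pi$ be the operation which deletes all other letters from a word.

Suppose that an $\cS$-green sequence for $\cH$ comes from a factorization whose $\cS$-null factors are measurable. Replacing each of these factors by a word gives a word for $\cH$, which $\pi$ sends to the given sequence. In particular we can choose $p_{BC}$ so that $\pi(p_{BC})=p(B,C)$ for $B,C\in\cS$.

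Suppose that a letter $E\in\cS$ occurs in $p_{st}$. In $\Filt(s\cup t)$, the brick $E$ has composition factors in both $s$ and $t$. Since $\cS$ is closed, $s$ and $t$ meet $\cS$, so they are single members of $\cS$. Thus $\pi(p_{st})=\ew$ unless $s,t\in\cS$.

It follows that $\pi$ sends each relation to a relation \eqref{rel} or to an identity of words. Likewise, it sends each reversing step to a reversing step for \eqref{rel} or to an identity. So the presentation \eqref{rel} inherits (P2) from Proposition \ref{cube}, and it clearly inherits (P1). The same holds for its mirror image. Thus \eqref{rel} is a polygon system, and Lemma \ref{D} gives (1) and (3).

For (2), take two $\cS$-green sequences for $\cH$, and choose the partition so that their $\cS$-null factors are measurable. They lift to words for $\cH$, which are congruent by Proposition \ref{oneclass}. Applying $\pi$, we see that the two sequences are equal in $M(\cS)$. Taking $\cH=\cP(B,C)$ shows that $M(\cS)$ does not depend on the choices in Definition \ref{monoid}.

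By (1), it remains to show that the $\cS$-green sequences for $\cH$ are closed under the relations. Suppose that one of them contains the left side $y$ of \eqref{rel} as a subword, and let $y'$ be the right side. Let $\cK$ be the product of the factors from $\Filt B$ to $\Filt C$ in the corresponding factorization. Then $\cK$ is a heart containing $B$ and $C$, and $y$ is an $\cS$-green sequence for it.

By Lemma \ref{insert}, $\cK$ has a factorization $(\cK_1,\Filt\{B,C\},\cK_2)$. Let $w_i$ be an $\cS$-green sequence for $\cK_i$. Then $w_1yw_2$ and $w_1y'w_2$ are $\cS$-green sequences for $\cK$. So $y=w_1yw_2$ in $M(\cS)$, and Corollary \ref{gcd}(3) forces $w_1=w_2=\ew$. Hence $y'$ is an $\cS$-green sequence for $\cK$, and we may substitute it for $y$.\qed

\section{Picture spaces}\label{sec4}

\subsection{The $\tau$-cluster morphism category}

Let $\fW(\cA)$ be the following category. Its objects are the wide subcategories of $\cA$. A morphism $\cW\to\cW'$ is a pair $(\cU,\cF)$ such that $(\cU,\cW',\cF)$ is a factorization of $\cW$. Its composite with $(\cU',\cF')\colon\cW'\to\cW''$ is $(\cU*\cU',\cF'*\cF)$.

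We use Maximilian Kaipel's description of the $\tau$-cluster morphism category \cite[Section 3]{Ka}. Its objects are the $\tau$-perpendicular wide subcategories. A morphism $\cW\to\cW'$ is a $\tau$-perpendicular interval of torsion classes of $\cW$ with heart $\cW'$, and composition is given by inclusion of intervals. By Lemma \ref{chains}, this is a subcategory of $\fW(\md\Lambda)$. If $\Lambda$ is $\tau$-tilting finite, then every interval whose heart is wide is $\tau$-perpendicular \cite[Section 4]{DIRRT}, \cite{AP}, and we get all of $\fW(\md\Lambda)$.

\begin{proof}[Proof of Corollary \ref{C}(1)]
Since $[\cU*\cU']=[\cU][\cU']$, the assignment $(\cU,\cF)\mapsto[\cU]^{-1}$ is a functor $\fW(\cA)\to G(\cA)$. By Theorem \ref{A}, $[\cU]$ determines $\cU$. For a morphism $\cW\to\cW'$, this in turn determines $\cF=\cW\cap(\cU*\cW')^\perp$. So the functor is faithful.
\end{proof}

\subsection{Asphericity}

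Corollary \ref{C}(2) follows from Theorem \ref{B}(3) and the next proposition.

\begin{prop}
Suppose that the set $\cS$ of all bricks of $\cA$ is finite, and put $M=M(\cS)$. Then the classifying space of $\fW(\cA)$ is homotopy equivalent to $BM$.
\end{prop}

\begin{proof}
Write $[\cH]\in M$ for the class of the $\cS$-green sequences for a heart $\cH$. The only $\cS$-null heart is $0$, so $[\cH]$ determines $\cH$. By Theorem \ref{B}, the decompositions $[\cH]=m_1\cdots m_k$ in $M$ correspond bijectively to the factorizations of $\cH$, by $m_i=[\cH_i]$.

For a semibrick $\sigma$, put $\Delta_\sigma=[\Filt\sigma]$. It is a right multiple of $x(B)$ for each $B\in\sigma$. The right lcm of these letters is therefore $[\cK]$ for a heart $\cK$ with $\sigma\subseteq\cK\subseteq\Filt\sigma$. So this lcm is $\Delta_\sigma$.

Let $\Tw M$ be the category whose objects are the elements of $M$ and whose morphisms $m'\to m$ are the pairs $(u,v)$ with $m=um'v$. Its classifying space is homotopy equivalent to $BM$. Similarly, the poset of closed intervals of any poset, ordered by inclusion, is homotopy equivalent to that poset. Both facts are in \cite[\S1]{Qu}.

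By the first paragraph, $\fW(\cA)^{op}$ is the full subcategory of $\Tw M$ on the objects $\Delta_\sigma$. Let $L(m)$ be the lattice of left divisors of $m$. By cancellativity, the comma category of this inclusion over $m$ is the poset $Q(m)$ of those intervals $[a,b]$ in $L(m)$ for which $a^{-1}b$ is some $\Delta_\sigma$. By Quillen's Theorem A \cite{Qu}, it suffices to show that every $Q(m)$ is contractible. We use induction on $\lambda(m)$.

If $m$ is some $\Delta_\sigma$, including $\Delta_\emptyset=1$, then $Q(m)$ has a largest element. Otherwise $Q(m)$ lies in the poset $I$ of all intervals of $L(m)$ other than $[1,m]$. The elements of $Q(m)$ below $[a,b]\in I$ form a copy of $Q(a^{-1}b)$, which is contractible by induction. So $Q(m)\simeq I$, again by Quillen's theorem.

Now $I$ is the union of two lower sets: the intervals of $L(m)-\{m\}$ and the intervals of $L(m)-\{1\}$. Both are contractible, since these posets have a least and a greatest element respectively. Their intersection is homotopy equivalent to $L'=L(m)-\{1,m\}$. The letters which left divide $m$ form a semibrick $\sigma$ by Corollary \ref{gcd}(2), and $\Delta_\sigma\in L'$. For $a\in L'$ we have
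\[
a\ge a\wedge\Delta_\sigma\le\Delta_\sigma,
\]
and $a\wedge\Delta_\sigma\neq1$ because the first letter of a word for $a$ lies in $\sigma$. So $L'$ is contractible. Hence $I$ is contractible, and so is $Q(m)$.
\end{proof}

\section{Appendix}

\subsection{Hearts and semibricks}

The facts in this subsection are known; see \cite{Ta,AP,DIRRT}. We include the short proofs. Let $\cH=\cT\cap\cU^\perp$, where $\cU\subseteq\cT$ are torsion classes.

\begin{lem}\label{chains}
The heart $\cH$ is closed under extensions and under images of its morphisms. Chains of torsion classes $\cU=\cT_0\subseteq\dots\subseteq\cT_k=\cT$ correspond bijectively to factorizations of $\cH$, by $\cH_i=\cT_i\cap\cT_{i-1}^\perp$. In particular, any product of consecutive factors is a heart.
\end{lem}

\begin{proof}
Both $\cT$ and $\cU^\perp$ are closed under extensions and images. Given a chain, the torsion subobjects of each $X\in\cH$ form the required filtration, and the chain is recovered from $\cT_i=\cT_{i-1}*\cH_i$.

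Conversely, given a factorization of $\cH$, the sequence $(\cU,\cH_1,\dots,\cH_k,\cT^\perp)$ is a factorization of $\cA$. So $\cT_i=\cU*\cH_1*\cdots*\cH_i$ and $\cH_{i+1}*\cdots*\cH_k*\cT^\perp$ form a torsion pair, and $\cT_i\cap\cT_{i-1}^\perp=\cH_i$.
\end{proof}

\begin{lem}\label{insert}
For each semibrick $\sigma\subseteq\cH$ there is a factorization $(\cH_1,\Filt\sigma,\cH\cap\sigma^\perp)$ of $\cH$. In particular, every wide subcategory is a heart. Also, $\cT$ covers $\cU$ if and only if $\cH=\Filt B$ for a brick $B$.
\end{lem}

\begin{proof}
Let $\cT'$ be the smallest torsion class containing $\cU$ and $\sigma$, and put $\cU'=\cT'\cap\lp\sigma$. Then $\cU\subseteq\cU'\subseteq\cT'\subseteq\cT$ and $\cT\cap\cT'^\perp=\cH\cap\sigma^\perp$. We show that $\cT'\cap\cU'^\perp=\Filt\sigma$. The inclusion $\supseteq$ is clear.

Let $X\neq0$ lie in $\cT'\cap\cU'^\perp$. Since $X\notin\cU'$, there is a nonzero map $f\colon X\to B$ with $B\in\sigma$. The object $X$ has a filtration $(X_i)$ whose factors lie in $\cU$ or are quotients of members of $\sigma$. Take the least $i$ with $f(X_i)\ne0$. The induced map $X_i/X_{i-1}\to B$ must be an isomorphism. So $f$ is onto and $\ker f/X_{i-1}\cong X/X_i$. Hence $\ker f\in\cT'\cap\cU'^\perp$, and induction on length gives $X\in\Filt\sigma$.

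If $\cH\neq0$, a nonzero object of least length in $\cH$ is a brick $B$. If $\cT$ covers $\cU$, the factorization above then gives $\cH=\Filt B$. Conversely, in any factorization of $\Filt B$, the simple object $B$ lies in one factor, and the other factors are zero.
\end{proof}

\begin{lem}\label{polygon}
Let $s,t$ be disjoint sets whose union is a semibrick. Then $(\Filt s,\cP(s,t),\Filt t)$ is a factorization of $\cW=\Filt(s\cup t)$. An object of $\cW$ lies in $\cP(s,t)$ exactly when it has no subobject in $s$ and no quotient in $t$. If such an object is nonzero, it has a subobject in $t$ and a quotient in $s$.
\end{lem}

\begin{proof}
We work in the length category $\cW$, whose simple objects are $s\cup t$. The last two statements are then clear, as is the vanishing of $\Hom$. For $X\in\cW$, let $X_1$ be the largest subobject in $\Filt s$, and let $X_2$ be the smallest subobject with $X/X_2\in\Filt t$. Then $X_1\subseteq X_2$ and $X_2/X_1\in\cP(s,t)$.
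\end{proof}

\subsection{Admissible sets}\label{admissible}

Let $\Lambda$ be a finite dimensional hereditary algebra. An admissible set in the sense of \cite{IT} is a finite set $\cS$ of exceptional modules which contains all exceptional submodules and quotients of its members, and which has a ``lateral ordering''. The ordering implies that no two members extend each other in both directions.

\begin{prop}
Admissible sets are closed.
\end{prop}

\begin{proof}
Let $E\in\cS\cap\Filt\sigma$. We use induction on the length of $E$, and we may assume $E\notin\sigma$. Choose a quotient $C\in\sigma$ of $E$. Let $E''=E/E'$ be the largest quotient of $E$ in $\Filt C$. Then $E',E''$ are nonzero objects of $\Filt\sigma$ with $\Hom(E',E'')=0$.

Since $\Lambda$ is hereditary and $\Ext^1(E,E)=0$, we have $\Ext^1(E',E)=0$. The exact sequence $\Hom(E',E'')\to\Ext^1(E',E')\to\Ext^1(E',E)$ shows that $E'$ is rigid. Dually, $E''$ is rigid. Their indecomposable summands are therefore exceptional \cite{HR}, so they belong to $\cS$. They also lie in $\Filt\sigma$, and induction applies to them.
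\end{proof}

\begin{rem}
Let $B,C\in\cS$ be $\Hom$-orthogonal, say with $\Ext^1(B,C)=0$. Then $\Filt\{B,C\}$ is the module category of a hereditary algebra of rank two, and $\cP(B,C)=0$. Its exceptional modules are preinjective or preprojective. Splitting these off one at a time from the two ends gives an $\cS$-green sequence from $C$ to $B$, ordered by the slopes of the dimension vectors. So \eqref{rel} is the relation used in \cite{IT}.

The simple modules in $\cS$, in lateral order, form a maximal $\cS$-green sequence, so $c_\cS$ is the Coxeter element of \cite{IT}. Comparing Theorem \ref{B}(2) with \cite[Theorem A]{IT} shows that our maximal $\cS$-green sequences are the wall crossing sequences studied there. Theorem \ref{B}(1) describes the positive expressions for all other elements of the group as well.
\end{rem}

\end{document}
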